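# Approximating Node-Disjoint Paths in Planar Directed Acyclic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Node-Disjoint Paths problem (NDP) asks to connect as many given pairs of vertices as possible by paths that share no vertex. In $n$-vertex directed acyclic graphs (DAGs), a greedy algorithm gives an $O(\sqrt n)$-approximation, and this is essentially optimal. To our knowledge no better ratio was known for planar DAGs, where the multicommodity flow relaxation still has integrality gap $\Omega(\sqrt n)$. We show that planarity allows a polynomial improvement. For every fixed $\epsilon>0$, we give a deterministic polynomial-time $O(n^{1/3+\epsilon})$-approximation for NDP in planar DAGs. There is no restriction on the degrees, the drawing, or the locations of the terminals.

## 1 Introduction

An instance of NDP consists of an $n$-vertex graph $G$ and a set of *demand pairs* $(s,t)$, each with a source $s$ and a destination $t$. A solution connects some of the pairs by node-disjoint paths, and $\mathsf{OPT}$ is the largest number of pairs that can be connected in this way. In this paper $G$ is a DAG and all paths are directed.

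For general DAGs the approximability of the problem is understood. Repeatedly routing a closest pair gives an $O(\sqrt n)$-approximation [KS04]. Chalermsook, Laekhanukit and Nanongkai [CLN14] proved a nearly matching $n^{1/2-\epsilon}$-hardness for disjoint paths in DAGs.

It is natural to ask whether planarity helps. In undirected graphs it does: Chuzhoy and Kim [CK15] obtained a ratio of $\tilde O(n^{1/4})$ in grids, and Chuzhoy, Kim and Li [CKL16] obtained $\tilde O(n^{9/19})$ in planar graphs. The latter algorithm sends paths around terminals along concentric cycles, which a DAG need not permit.

In planar DAGs the problem remains NP-hard [AGKS14], and we know of no earlier improvement on the greedy ratio. The flow relaxation cannot give one, since the grid example of [GVY97] can be oriented acyclically. Direct the edges of an $(m+2)\times(m+2)$ grid rightward and upward, and let $s_i=(0,i)$ and $t_i=(i,m+1)$ for $1\le i\le m$. Every two pairs must cross, so $\mathsf{OPT}=1$. Yet all pairs can send half a unit of flow simultaneously.

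**Other Related Work.** For a fixed number of pairs, NDP is solvable in polynomial time in DAGs [FHW80] and in planar digraphs [Sch94]. In planar digraphs it is fixed-parameter tractable [CMPP13], while in DAGs even constant-factor approximation is W[1]-hard [Wło24]. The edge-disjoint problem has an $O(\sqrt n)$-approximation in DAGs [CKS06] and is W[1]-hard in planar DAGs [Chi23]. Polylogarithmic ratios are known in planar digraphs for symmetric demands if constant congestion is allowed [CEP18]. In undirected grids, NDP is hard to approximate within almost polynomial factors [CKN18a].

**Our Results and Techniques.** Fix $0<\epsilon<1/3$. An algorithm is *efficient* if it is deterministic and runs in polynomial time. The polynomial, and all hidden constants, may depend on $\epsilon$.

**Theorem 1.1.** *NDP in planar DAGs has an efficient $O(n^{1/3+\epsilon})$-approximation algorithm.*

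**Theorem 1.2.** *Given an instance of NDP in a planar DAG, one can efficiently route $\Omega\big((\mathsf{OPT}/\log n)^{1/3-\epsilon}\big)$ demand pairs on node-disjoint paths.*

We outline the proof of Theorem 1.2, which implies Theorem 1.1. A topological order of $G$ extends to a height function on the sphere. Its level curves are arranged in a tree, and a path crosses each of them at most once. At a logarithmic loss, we may assume that all pairs cross one curve $\Gamma$.

We would like to run a dynamic program over the trees on the two sides of $\Gamma$. The difficulty is that a table entry cannot record where each of many paths crosses a curve. We use *sleeves* to avoid this. A sleeve is a family of parallel paths between two curves. Paths that start and end in the middle of a sleeve can be moved inside it, and paths that start and end outside can be moved out of it. It is then enough to record a few intervals, in the universal cover so as to account for winding. The paths of a sleeve need not connect demand pairs, so sleeves are easy to compute.

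The dynamic program combines $q$ solutions of size $q^{\ell-1}$ into one of size $q^\ell$, for a large constant $q$. In the analysis we extract, from any large set of optimal paths, $q$ subsets that are separated in three ways: by their sources, by their destinations, and along $\Gamma$. Each subset keeps an $\Omega(q^{-3})$ fraction of the paths, which accounts for the exponent $1/3$. The outermost paths of each subset supply its sleeves.

Several ingredients have precedents.

- Tables of solutions of geometrically growing size, indexed by an interval on the source side and one on the destination side, are used in [CKL16] for terminals on the boundary of a disc or a cylinder.
- Matching a hierarchy of intervals to a hierarchy of regions, while leaving room for passing paths, appears in [CKN18b] for undirected grids.
- Left-to-right lattices of planar flows and paths [KNK93, MP10] and routing across a cylinder [RS86, Sch94, CS11] are classical, as are contour trees [CSA03] and partitions of trees into clusters [Fre85].

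We prove the versions of these tools that we need.

**Organization.** Section 2 contains preliminaries, and Section 3 introduces sleeves. Section 4 reduces Theorem 1.2 to the case of a single curve. Section 5 describes the dynamic program, which is analyzed in Sections 6 and 7. Section 8 proves Theorem 1.1, and Section 9 lists open problems.

## 2 Preliminaries

"Disjoint" always means node-disjoint. We may assume that $G$ is simple, that $n\ge4$, and that each demand pair is connected by some path.

**Contours.** Name the vertices $1,\dots,n$ in topological order. Extend a drawing of $G$ on the sphere to a simple triangulation $G^+$, directing each new edge toward its larger end. Paths may use only edges of $G$. Let $h$ be the function on the sphere that equals $j$ at vertex $j$ and is linear on each triangle.

A *contour* is a connected component of $h^{-1}(j+\frac12)$ for some $1\le j<n$. A *region* is a component of the complement of all contours. The following observation is proved in Appendix A.

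**Observation 2.1.**

1. *There are $O(n^2)$ contours, and they are disjoint simple closed curves. The regions and contours are the nodes and edges of a tree $\mathcal T$.*
2. *Each contour has a lower side and an upper side, and every edge that crosses it goes from the lower side to the upper side.*
3. *A region contains at most one vertex. A region with no vertex has one incoming and one outgoing contour. If a region contains a vertex $v$, then each contour on its boundary is crossed by an edge of $G^+$ incident to $v$.*

Here the edges of $\mathcal T$ are directed from the lower side to the upper side. A path of $G$ crosses each contour at most once. It therefore visits exactly the regions on the path of $\mathcal T$ between its ends. When we pass to a subgraph of $G$, we keep $G^+$ and its contours.

**Ports.** Subdivide the edges of $G$ wherever they cross contours, and call the new vertices *ports*. This does not change the routing problem. We write $v(u)$ for the original vertex in region $u$, if there is one. A port *feeds* $u$ if its unique outgoing edge ends at $v(u)$. A path that crosses $u$ either uses a single edge between two ports or passes through $v(u)$.

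**Separators.** By the theorem of Lipton and Tarjan [LT79], in an $m$-vertex planar graph one can efficiently find $O(\sqrt m)$ vertices whose removal leaves components with at most $2m/3$ vertices each.

## 3 Routing on a Cylinder

Fix a contour $\Gamma$. Let $T$ consist of the regions from which a directed path of $\mathcal T$ leads across $\Gamma$. We root $T$ at the region just below $\Gamma$. The *exit* $\beta(u)$ of $u\in T$ is the first contour on the path from $u$ across $\Gamma$. The incoming contours of $u$ are the exits of its children. For two exits, write $\alpha\preceq\beta$ if $\beta$ lies on the path from $\alpha$ to $\Gamma$.

**Positions.** Contours $\alpha\preceq\beta$ bound an annulus, whose universal cover is a strip. Each contour $\gamma$ with $\alpha\preceq\gamma\preceq\beta$ lifts to a line in the strip. We allow $\alpha=\beta$, in which case the strip is a single line.

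Parametrize all these contours by $\mathbb R/\mathbb Z$, with the orientation of $\Gamma$ and with no port at $0$. Inside each region, join the point $0$ of each incoming contour to the point $0$ of the exit. Use simple arcs that avoid vertices and cross edges polynomially many times. These arcs concatenate to an arc across each annulus.

Identify each line of the strip with $\mathbb R$, so that one lift of this arc meets all lines at $0$. We call the resulting coordinates *positions*. They agree for nested annuli, and one turn around the annulus adds $1$.

A *traversal* is a lift of a path of $G$ from a port on $\alpha$ to a port on $\beta$. A traversal $P$ meets each line $\gamma$ once, at a position $P(\gamma)$. Its translate by one turn is denoted by $P+1$.

The positions of a traversal differ by at most some $N=\mathrm{poly}(n)$. An *interval* on a contour will mean a closed interval between two lifted ports with positions in $[-N-2,N+2]$. There are polynomially many intervals.

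**The left-to-right order.** Let $L(P)$ be the relatively open part of the strip to the left of $P$. Write $P\le Q$ if $L(P)\subseteq L(Q)$, and $P<Q$ if $\overline{L(P)}\subseteq L(Q)$. Disjoint traversals are comparable under $<$, and their order can be read off on any line. The next lemma is proved in Appendix B.

**Lemma 3.1.** *Given traversals $P,Q$ of a strip, one can efficiently find traversals $P\wedge Q$ and $P\vee Q$ inside $P\cup Q$ with*
$$L(P\wedge Q)=L(P)\cap L(Q),\qquad L(P\vee Q)=L(P)\cup L(Q).$$

On each line these operations take the minimum and the maximum of the positions. The lemma also gives
$$P<Q\ \text{ and }\ P'<Q'\quad\Longrightarrow\quad P\wedge P'<Q\wedge Q'\ \text{ and }\ P\vee P'<Q\vee Q'.\tag{1}$$

**Definition 3.1.** A *sleeve of width $w$* is a sequence of traversals $Q_1<\dots<Q_{4w}<Q_1+1$. Its *core* on a contour $\gamma$ is the set of positions strictly between $Q_{2w}(\gamma)$ and $Q_{2w+1}(\gamma)$.

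**Lemma 3.2.** *Consider a sleeve of width $w$ and at most $w$ disjoint traversals of the same strip.*

1. *(Pulling.) Suppose they all start and end in the core. Then we can efficiently replace them by disjoint traversals with the same ends, lying weakly between $Q_{w+1}$ and $Q_{3w}$.*
2. *(Pushing.) Suppose they all start and end strictly between $Q_{4w}$ and $Q_1+1$. Then we can efficiently replace them by disjoint traversals with the same ends, lying weakly between $Q_{3w+1}$ and $Q_w+1$.*

*Moreover, disjoint traversals in the first range, together with disjoint traversals in the second range, project to disjoint paths of $G$.*

**Proof.** Let the traversals be $P_1<\dots<P_m$. To pull, replace $P_i$ by $(P_i\vee Q_{w+i})\wedge Q_{2w+i}$. To push, replace it by $(P_i\vee Q_{3w+i})\wedge(Q_i+1)$. The ends do not move, the results lie in the stated ranges, and they are disjoint by (1).

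Finally, $Q_{3w}<Q_{3w+1}$ and $Q_w+1<Q_{w+1}+1$. Hence all integer translates of the two ranges are pairwise disjoint. ∎

Sleeves can be computed, as we show in Appendix B.

**Lemma 3.3.** *Suppose we are given $\alpha\preceq\beta$ and $w\le n$. For each $i\le4w$, suppose we are also given intervals on some of the contours, including $\alpha$. We can efficiently find a sleeve in which each $Q_i$ has its positions in its intervals, or decide that none exists.*

## 4 Algorithm Setup

Our main technical result is the following.

**Theorem 4.1.** *Suppose every demand pair has its source below a contour $\Gamma$ and its destination above it. Then one can efficiently route $\Omega(\mathsf{OPT}^{1/3-\epsilon})$ pairs on disjoint paths.*

We first derive Theorem 1.2 from it.

### 4.1 Reduction to a Single Contour

Decompose the undirected tree $\mathcal T$ recursively by removing centroids. The recursion has depth $O(\log n)$. Assign each demand pair to the first removed region on its path in $\mathcal T$. If this region $u$ is the centroid of a component $K$, then every path for the pair stays in the regions of $K$.

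Call the components of $\mathcal T-u$ the *branches* of $u$. They occupy disjoint discs, each bounded by a contour of $u$. Join two branches if an edge of $G$ crosses $u$ directly from one to the other. The resulting graph is planar, and hence 5-degenerate. So its edges can be split into five forests, and then into ten star forests.

Each star defines an instance. Its graph is induced by the original vertices that lie both in $K$ and in a branch of the star. Its pairs are those assigned to $u$ whose terminals lie in adjacent branches of the star and are connected in this graph. All of them cross the contour of the central branch, so Theorem 4.1 applies.

For each depth we form eleven classes of instances. For $j\le10$, class $j$ contains the stars of the $j$th forest, for all centroids at that depth. Class 11 contains one assigned pair for each such centroid that has any. Paths for different instances of one class are disjoint.

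Consider the optimal paths whose pairs are assigned to $u$. At most one contains $v(u)$, and each of the others is a path in one of the star instances of $u$. Hence some class has instances whose optima $x_1,x_2,\dots$ sum to $\Omega(\mathsf{OPT}/\log n)$. Solving all instances and returning the best class routes
$$\sum_i\Omega\big(x_i^{1/3-\epsilon}\big)\ \ge\ \Omega\Big(\big(\textstyle\sum_i x_i\big)^{1/3-\epsilon}\Big)$$
pairs. This proves Theorem 1.2.

### 4.2 Items and Parameters

In Sections 5–7 we prove Theorem 4.1. An *item* is a demand pair together with a port on $\Gamma$. Its *position* is the position of this port in $[0,1)$. A *stem* of the item is a path from its source to its port. We lift a stem so that it ends at the position of its item. It then has a position on every contour it crosses.

We give all definitions for the source side of $\Gamma$. Those for the destination side are obtained by reversing all edges and negating $h$, with the same parametrization of $\Gamma$. It suffices to find many items that have disjoint stems on both sides.

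Let $r=\lceil1/\epsilon\rceil$, $q=c_1^{\,r}$ and $\lambda=c_1q^3$, where $c_1$ is an absolute integer constant fixed in Section 7. The algorithm tries every integer $d\ge1$ with $q^{rd}\le n$. Given $d$, let $D=rd$, and for $0\le\ell\le D$ let
$$w_\ell=q^{d\lceil \ell/d\rceil}.$$
Thus $q^\ell\le w_\ell\le q^{\ell+d}$, and $w_1,\dots,w_D$ take only $r$ distinct values.

Let $M_0=1$ and $M_\ell=\lambda\big(M_{\ell-1}+4w_\ell(\ell+1)\big)$. Since $c_1^D=q^d$,
$$M_D=\lambda^D\Big(1+\sum_{\ell=1}^D4w_\ell(\ell+1)\lambda^{1-\ell}\Big)=O(q^d\lambda^D)=O\big(q^{(3+2/r)D}\big).\tag{2}$$

## 5 Zones, Frames, and Plans

### 5.1 Zones and Frames

Fix an order of the children of each node of $T$, and let $T_u$ be the subtree rooted at $u$.

**Definition 5.1.** A *zone* is a set of regions of one of three types, given together with its type.

- A *disc* is a set $T_u$. Its exit is $\beta(u)$.
- A *ring* is a set $T_u\setminus T_{u'}$, where $u'$ is a proper descendant of $u$. Its exit is $\beta(u)$ and its *entry* is $\beta(u')$.
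- A *fan* is the union of the subtrees $T_y$ over a nonempty run of consecutive children $y$ of a region $u$ that contains a vertex. Its exit is $\beta(u)$. The region $u$ is its *hub*, and is not part of the fan.

Zones are *independent in* a zone $Z$ if they are pairwise disjoint subsets of $Z$ and their hubs satisfy two conditions. Each hub lies in $Z$ or is the hub of $Z$, and no hub lies in any of these zones.

**Definition 5.2.** A *frame of level $\ell$* consists of a zone $Z$, an interval $W$ on its exit, and an interval $J\subseteq[0,1)$ on $\Gamma$. If $Z$ is a ring, the frame also has a list of at most $2r$ *lanes*. A lane has a width in $\{w_\ell,\dots,w_D\}$, an interval $U^-$ on the entry of $Z$, and an interval $U^+$ on its exit.

There are polynomially many frames. A frame will summarize $q^\ell$ stems that start in $Z$ and pass through $W$ and $J$. Its lanes reserve room for other paths that must cross $Z$.

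### 5.2 Plans

Let $\Phi$ be a frame of level $\ell$, with zone $Z$, exit $\beta$, and intervals $W,J$. A *plan* for $\Phi$ starts with an ordered list of *groups*:

- If $\ell=0$, the first group is a single item.
- If $\ell\ge1$, the first $q$ groups are frames of level $\ell-1$, called the *children*. We denote the zone, exit and intervals of child $c$ by $Z_c,\beta_c,W_c,J_c$, and its entry, if any, by $\alpha_c$.
- The remaining groups are the lanes of $\Phi$.

Each child has *width* $w_\ell$, and each lane has its own width. We write $w(g)$ for the width of a group $g$.

Each group has a *route* in the tree. The route of the item runs from the region of its source to $\Gamma$. The route of a child $c$ runs from $\beta_c$ to $\Gamma$. The route of a lane runs from the entry of $Z$ to $\beta$.

A *junction* is a region that is the hub of $Z$ or of a child, or contains the source of the item, or is entered by two routes through different contours. The *checkpoints* are $\Gamma$, the entries and exits of $Z$ and of the children, and the contours through which routes enter or leave junctions. Their number is bounded by a function of $q$ and $r$.

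The plan specifies an interval $I_g(\gamma)$ for every group $g$ and every checkpoint $\gamma$ on its route. We say that $g$ *threatens* a junction $u$ if its route enters $u$ through $\gamma$ and $I_g(\gamma)$ contains a lift of a port that feeds $u$. The item also threatens the junction that contains its source.

A plan must satisfy five conditions.

**(P1)** If $\ell=0$, the source of the item lies in $Z$ and its position lies in $J$. If $\ell\ge1$, the zones $Z_c$ are independent in $Z$ and $J_c\subseteq J$ for all $c$. In both cases, $I_g(\beta)\subseteq W$ for each group $g$ that is not a lane.

**(P2)** At each checkpoint $\gamma$, the intervals $I_g(\gamma)$ are disjoint and appear from left to right in the order of the groups. Their union has diameter less than $1$.

**(P3)** The item comes with a stem. Every other group $g$ comes with a sleeve of width $w(g)$ along its route. The positions of this stem or sleeve at the checkpoints lie in the intervals $I_g(\gamma)$. For a child $c$, the core contains $W_c$ on $\beta_c$ and $J_c$ on $\Gamma$. For a lane, the core contains $U^-$ and $U^+$ at the two ends.

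**(P4)** At most one group threatens each junction, and no group threatens the hub of $Z$.

**(P5)** Suppose $Z_c$ is a ring crossed by the route of a group $g$. Then $c$ has a lane of width $w(g)$ with $I_g(\alpha_c)+z\subseteq U^-$ and $I_g(\beta_c)+z\subseteq U^+$ for some integer $z$.

The next observation uses only the independence of the zones.

**Observation 5.1.** *If a route visits $Z_c$, then $Z_c$ is a ring, and the route crosses it from $\alpha_c$ to $\beta_c$ with no checkpoint in between. No junction lies in $Z_c$.*

**Proof.** The route of $c$ does not visit $Z_c$. Consider another route that does, and let $u_0$ be the region just below its first contour. Either $u_0$ lies in the zone of another child, or it is a hub, or it lies outside $Z$. So $u_0\notin Z_c$, although $u_0$ is a descendant of a region of $Z_c$. Discs and fans are closed under descendants. Hence $Z_c$ is a ring and $u_0$ lies below its entry.

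All routes that visit $Z_c$ therefore follow the same path through it. As $Z_c$ contains no hub, it contains no junction. Finally, each checkpoint borders a region outside $Z_c$, so none lies strictly between $\alpha_c$ and $\beta_c$. ∎

### 5.3 The Dynamic Program

A *certificate* for a frame is a plan for it, together with certificates for all its children. A certificate of level $\ell$ has a sequence of $q^\ell$ items at its leaves. By (P1), their sources lie in $Z$ and their positions lie in $J$. A source-side certificate and a destination-side certificate are *matched* if they have the same sequence of items.

The following theorems are proved in Sections 6 and 7.

**Theorem 5.2.** *Given a certificate, one can efficiently compute disjoint stems for all its items.*

**Theorem 5.3.** *If $\mathsf{OPT}\ge M_D$, then matched certificates of level $D$ exist.*

**Proof of Theorem 4.1.** Given a frame and its proposed children or item, we can efficiently search for a plan. We enumerate the constantly many intervals $I_g(\gamma)$ and check all conditions except (P3) directly. We then find the sleeves by Lemma 3.3, and the stem by a reachability computation in the lifted graph.

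The table has an entry for each source-side frame and each destination-side frame of the same level. It stores matched certificates for the two frames, if any exist. At level $0$ we try all items. At level $\ell\ge1$ we try all $q$-tuples of nonempty entries of level $\ell-1$, and search for a plan on each side. A plan depends only on the frames of the children, so one pair of certificates per entry suffices. Since $q$ and $r$ are constants, this takes polynomial time.

Given a nonempty entry of level $D$, apply Theorem 5.2 on both sides and join the stems at their ports. This routes $q^D$ pairs on disjoint paths.

By Theorem 5.3, this succeeds for every $d$ with $M_D\le\mathsf{OPT}$. Increasing $d$ by one multiplies $q^D$ by the constant $q^r$. By (2), the best value of $d$ therefore routes $\Omega(\mathsf{OPT}^{1/(3+2/r)})\ge\Omega(\mathsf{OPT}^{1/3-\epsilon})$ pairs. If no $d$ qualifies, then $\mathsf{OPT}=O(1)$ and we route one pair. ∎

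## 6 From a Certificate to a Routing

We prove Theorem 5.2 in a stronger form. Let $\Phi$ be a frame of level $\ell$. *Traffic* for $\Phi$ is a set of disjoint paths from the entry of its zone to the exit, each assigned to a lane, such that:

- each path has a lift that starts in $U^-$ and ends in $U^+$ for its lane; and
- for every $w\ge w_\ell$, at most $w-q^\ell$ paths are assigned to lanes of width at most $w$.

The empty set is traffic for every frame, so the following lemma implies Theorem 5.2.

**Lemma 6.1.** *Given a certificate for $\Phi$ and traffic for $\Phi$, one can efficiently compute disjoint paths consisting of a stem for every item and a replacement, with the same ends, for every traffic path. The positions of the stems on $\beta$ lie in $W$. If $Z$ is a fan with hub $u$, then no stem contains $v(u)$.*

**Proof.** We use induction on $\ell$. Cut the routes of the plan at the checkpoints. Each resulting part either is a single junction or contains no junction. We call a part of the second kind a *piece*.

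Routes start at checkpoints or junctions, end at checkpoints, and merge only at junctions. So a route that visits a piece crosses all of it. By Observation 5.1, the part of a route inside a child's ring is a single piece.

We describe two operations and then the order in which they are applied.

**Guiding a group.** The paths of a lane are the traffic paths assigned to it. The paths of a child $c$ are the parts above $\beta_c$ of the stems that the recursive call for $c$ returns. In both cases there are at most $w(g)$ paths, and by (P3) they have lifts that start and end in the core of the group's sleeve. To *guide* the group, we pull these lifts by Lemma 3.2.

Afterwards the paths of $g$ are disjoint from each other, and their positions at the checkpoints lie in the intervals $I_g(\gamma)$. When $\ell=0$, the stem from (P3) already has such positions.

**Untangling a piece.** Consider a piece between checkpoints $\gamma$ and $\gamma'$, and suppose all groups that cross it have been guided. Restrict their paths and sleeves to the piece. We build a set $\mathcal L$ of disjoint paths. Initially $\mathcal L$ contains the stem of the item if that stem crosses the piece, and is empty otherwise.

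Process the other groups $g$ in nondecreasing order of width. Push $\mathcal L$ using the sleeve of $g$, and then add the paths of $g$ to $\mathcal L$.

We check that Lemma 3.2 applies. The set $\mathcal L$ has at most $q^\ell$ paths that come from stems. It has at most $w(g)-q^\ell$ traffic paths, since their lanes have width at most $w(g)$. So $|\mathcal L|\le w(g)$.

Each path of $\mathcal L$ belongs to some group $g'\ne g$ and has a lift from $I_{g'}(\gamma)$ to $I_{g'}(\gamma')$. Use this lift if $g'$ follows $g$ in the plan, and its translate by $1$ otherwise. By (P2), both ends of the chosen lift lie strictly between $Q_{4w(g)}$ and $Q_1+1$, as pushing requires.

By the last statement of Lemma 3.2, the paths of $\mathcal L$ remain disjoint after the paths of $g$ are added. Untangling therefore makes all paths in the piece disjoint. It preserves the two ends of every lift, once any translation is undone.

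**The construction.** First guide the lanes. Then process the children in order of increasing height of their exits. For each child $c$, do the following.

1. If routes cross $Z_c$, their groups have already been guided. Untangle this piece, and assign its paths to lanes of $c$ according to (P5). If no route crosses $Z_c$, take the empty set.
2. Apply the induction hypothesis to $c$ with these paths as traffic, and substitute the replacements for them.
3. Guide $c$.

Finally, untangle all remaining pieces.

The paths in step 1 do form traffic for $c$. If $w_{\ell-1}\le w<w_\ell$, none of them is assigned to a lane of width at most $w$. If $w\ge w_\ell$, the number assigned to such lanes is at most
$$(q^\ell-q^{\ell-1})+(w-q^\ell)=w-q^{\ell-1}.$$
Each plan in the certificate is processed once, so the construction is efficient.

**Correctness.** All replacements preserve ends, so we obtain stems and traffic paths with the required ends. We check disjointness region by region. Inside the zones of the children it follows from the induction hypothesis. In the other pieces it follows from untangling.

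Now consider a junction $u$. Untangling does not change the paths inside $u$, so paths of the same group are disjoint there. Paths of different groups leave $u$ through different ports, by (P2). This includes the stems of a child with hub $u$, since $W_c\subseteq I_c(\beta_c)$. So paths of different groups can meet only if both contain $v(u)$.

The stems of a child with hub $u$ avoid $v(u)$ by induction. Any other path that contains $v(u)$ belongs to a group that threatens $u$. By (P4), at most one group does so. Hence all paths are disjoint. The same argument shows that no stem contains the vertex of the hub of $Z$.

Above $\beta$, the guided stems are changed only by untangling, which preserves lifted ends. Their positions on $\beta$ thus remain in $I_g(\beta)\subseteq W$. ∎

## 7 Existence of Certificates

In this section we prove Theorem 5.3. Let $k=\mathsf{OPT}$, and number the paths of an optimal solution $1,\dots,k$ by their positions in $[0,1)$ on $\Gamma$. Let $P_i$ be the part of the $i$th path below $\Gamma$, lifted as a stem. Extend the indices to all integers by $P_{i+k}=P_i+1$. The optimal paths are disjoint, so
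$$\text{if } i<j \text{ and } P_i,P_j \text{ both cross }\gamma,\text{ then } P_i<P_j \text{ between }\gamma\text{ and }\Gamma.\tag{3}$$

For a finite nonempty set $Y$ of indices whose paths cross $\gamma$, let
$$\mathrm{span}_\gamma(Y)=[P_{\min Y}(\gamma),\,P_{\max Y}(\gamma)].$$
Let $Y[m]$ be the set $Y$ without its $m$ smallest and $m$ largest elements. Write $X<Y$ if $\max X<\min Y$.

### Step 1: Junctions

**Lemma 7.1.** *Let $i\le j<i+k$. Suppose $P_i$ and $P_j$ enter a region $u$ through the same contour $\gamma$, and $[P_i(\gamma),P_j(\gamma)]$ contains a lift of a port that feeds $u$. Then one of the following holds:*

1. *$P_i$ or $P_j$ passes through $v(u)$;*
2. *every optimal path that visits $u$ without crossing $\gamma$ has an index strictly between $i$ and $j$.*

**Proof.** Suppose the first outcome fails. Then the lifted port lies strictly between $P_i$ and $P_j$, and so does the lift $\tilde v$ of $v(u)$ that it leads to.

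Let $P$ be an optimal path that visits $u$ without crossing $\gamma$. Either $P$ starts at $v(u)$, or it enters $u$ through another contour $\gamma'$. In the second case, Observation 2.1 gives an edge of $G^+$ from $\gamma'$ to $v(u)$. Walk from $v(u)$ back along this edge, and then along $\gamma'$ to $P$. In both cases, continue along $P$ to $\Gamma$.

This curve lies in the annulus between $\gamma$ and $\Gamma$, and avoids the projections of $P_i$ and $P_j$. Its lift from $\tilde v$ therefore ends strictly between $P_i(\Gamma)$ and $P_j(\Gamma)$. ∎

Let $y$ be a child of $u$ in $T$, and let $X_y$ be the set of indices in $\{1,\dots,k\}$ whose paths cross $\beta(y)$. Call $y$ *plain* if $u$ contains a vertex and either $X_y=\emptyset$ or $\mathrm{span}_{\beta(y)}(X_y)$ contains no lift of a port that feeds $u$.

**Corollary 7.2.** *Every region has at most two children that are not plain.*

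**Proof.** A region without a vertex has one child. Otherwise, apply Lemma 7.1 to $\min X_y$ and $\max X_y$ for each child $y$ that is not plain. The first outcome holds for at most one child, because the optimal paths are disjoint. If the second held for two children, the indices of each would lie strictly between two indices of the other, which is impossible. ∎

### Step 2: Splitting a Zone

Call a zone *good* if it is a disc, a ring, or a fan formed from plain children.

**Lemma 7.3.** *There is an absolute integer constant $c_0$ with the following property. Let $Z$ be a zone that contains the sources of the paths indexed by a nonempty set $B\subseteq\{1,\dots,k\}$, and let $b\ge3$ be an integer. Then there are at most $c_0b$ good zones, independent in $Z$, that together contain all but at most $3b$ of these sources. Each contains at most $|B|/b$ of them.*

**Proof.** Let $Z^+$ be the tree formed by $Z$ and its hub, if any. Repeatedly mark a deepest node whose remaining subtree contains more than $|B|/b$ of the sources, and remove that subtree. This marks at most $b$ nodes.

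Also mark the root of $Z^+$ and, if $Z$ is a ring, the region just above its entry. Close the marked set under lowest common ancestors. There are now at most $3b$ marked regions, and each contains at most one source.

After the marked nodes are deleted from $Z^+$, every component contains at most $|B|/b$ sources. By the closure property, a component is either a ring $T_y\setminus T_z$ with $z$ marked, or a full subtree $T_y$ with a marked parent. Take all the rings, of which there are at most $3b$. Take each full subtree whose root is not plain as a disc. By Corollary 7.2 there are at most $6b$ of these.

The roots of the other full subtrees form runs of consecutive children of marked nodes. A run is interrupted only by a child that is not plain, a child whose subtree contains a marked node, or the child below the entry of $Z$. So there are $O(b)$ runs.

Cut each run greedily into fans with at most $|B|/b$ sources. Two consecutive fans in a run together contain more than $|B|/b$ sources, so there are $O(b)$ fans. All hubs are marked, so the zones are independent in $Z$. The bounds on the numbers of runs and fans involve only absolute constants. ∎

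Set $c_1=3\cdot12^3c_0^2$.

**Lemma 7.4.** *Let $B\subseteq\{1,\dots,k\}$ with $|B|\ge\lambda$. On each side of $\Gamma$, suppose a zone contains the corresponding terminals of the paths in $B$. Then $B$ has subsets $C_1<\dots<C_q$, each of size at least $|B|/\lambda$, with the following property. On each side there are good zones $Z_1,\dots,Z_q$, independent in the given zone, such that $Z_c$ contains the terminals of $C_c$ on that side.*

**Proof.** Apply Lemma 7.3 on both sides with $b=12q$. Discard the at most $6b\le|B|/4$ indices that have a terminal outside the resulting zones. Also split $B$ into $b$ runs of consecutive elements, each of size at most $2|B|/b$.

Classify the surviving indices by their source zone, their destination zone, and their run. There are at most $c_0^2b^3=\lambda/3$ classes.

Repeat $q$ times: choose a largest remaining class, and discard all classes that share a zone or a run with it. Each round discards at most $4|B|/b=|B|/(3q)$ indices. So at least $|B|/3$ indices remain before every round, and every chosen class has size at least $|B|/\lambda$. The chosen classes lie in different runs, so they can be ordered as required. ∎

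### Step 3: Building the Certificates

A *level-$\ell$ support* for a nonempty set $B\subseteq\{1,\dots,k\}$ consists of a good zone $Z$ and index sets $Y_1,\dots,Y_p$, each with a width $w(Y_j)\in\{w_{\ell+1},\dots,w_D\}$. We require the following.

**(S1)** $Z$ contains the sources of the paths in $B$, and $p=0$ unless $Z$ is a ring.

**(S2)** $B<Y_1<\dots<Y_p<B+k$, and all paths indexed by the sets $Y_j$ cross the entry of $Z$.

**(S3)** $|Y_j|>4w(Y_j)(\ell+1)$ for all $j$.

**(S4)** The widths first strictly increase and then strictly decrease. Either phase may be empty.

By (S4), $p<2r$. By (S2), all indices lie in $\{1,\dots,2k\}$, so their spans are intervals in the sense of Section 3.

The support defines a frame with zone $Z$, with $W=\mathrm{span}_\beta(B)$ and with $J=\mathrm{span}_\Gamma(B)$. The frame has one lane for each $Y_j$, of width $w=w(Y_j)$. The intervals of this lane are the spans of $Y_j[2w(\ell+1)]$ on the entry and the exit of $Z$.

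**Lemma 7.5.** *Let $|B|\ge M_\ell$, and suppose $B$ has a level-$\ell$ support on each side of $\Gamma$. Then the two frames have matched certificates.*

Theorem 5.3 follows by taking $\ell=D$ and $B=\{1,\dots,k\}$, with the whole tree as a disc on each side.

**Proof.** We use induction on $\ell$. We begin by giving each group $g$ an index set $Y_g$.

- If $\ell=0$, choose any $i\in B$. The item consists of the pair and the port of the $i$th optimal path, and its index set is $\{i\}$.
- If $\ell\ge1$, apply Lemma 7.4. Child $c$ has index set $C_c$. Let $B_c=C_c[2w_\ell(\ell+1)]$. Then $|B_c|\ge M_{\ell-1}$ by the definition of $M_\ell$.
- The index set of a lane is its set $Y_j$ from the support.

The item and the sets $C_c,B_c$ are the same on both sides. The rest of the construction is done on each side separately, and we describe the source side. Note that the index sets increase in the order of the groups, and all lie in $[\min B,\min B+k)$.

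**Supports for the children.** Give $B_c$ the zone $Z_c$ from Lemma 7.4. If $Z_c$ is a ring, list the index sets of the groups whose routes cross it. First take the children after $c$, then the lanes, and then the children before $c$, with $k$ added to their indices.

The listed sets increase and lie strictly between $B_c$ and $B_c+k$. All their paths cross $\alpha_c$. Their widths weakly increase and then weakly decrease, because the children have the smallest width.

Merge each maximal run of sets of equal width into one set. Each resulting set has some width $w\ge w_\ell$ and more than $4w\ell$ elements. This is a level-$(\ell-1)$ support for $B_c$, and we let child $c$ be its frame. By induction, the two frames of $B_c$ have matched certificates.

**The plan.** For the item, use the stem $P_i$ and the intervals $\{P_i(\gamma)\}$. For any other group $g$, of width $w$, let
$$I_g(\gamma)=\mathrm{span}_\gamma\big(Y_g[2w\ell]\big).$$
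Its sleeve consists of the $4w$ paths indexed by $Y_g[2w\ell]\setminus Y_g[2w(\ell+1)]$, restricted to its route.

Condition (P1) follows from (S1) and Lemma 7.4, since the index sets of the item and the children lie in $B$. Condition (P2) follows from (3) and the order of the index sets.

For (P3), each sleeve has $2w$ indices on either side of $Y_g[2w(\ell+1)]$. By (3), its core contains the spans of this set. These spans are $W_c$ and $J_c$ for a child, and $U^-$ and $U^+$ for a lane.

For (P5), suppose that $Y_g+zk$, with $z\in\{0,1\}$, was merged into a set $Y$ of width $w=w(g)$ in the support of $B_c$. The intervals of the corresponding lane are spans of $Y[2w\ell]$, and this set contains $Y_g[2w\ell]+zk$. This gives (P5).

It remains to verify (P4). First let $u$ be the hub of $Z$. Then there are no lanes, and all index sets lie in $\{1,\dots,k\}$. Every route that enters $u$ comes from a plain child of $u$, because $Z$ is good. So no group threatens $u$.

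Now let $u$ be any other junction, and let the route of $g$ enter it through $\gamma$. Some other group $g'$ has paths that visit $u$ without crossing $\gamma$:

- If routes enter $u$ through two different contours, take a group that uses a contour other than $\gamma$.
- If $u$ contains the source of the item, take the item.
- If $u$ is the hub of a child, take that child. By Observation 5.1, the route of $g$ does not come from its fan.

No index of $Y_{g'}$ is congruent modulo $k$ to an integer in $[\min Y_g,\max Y_g]$. So if $g$ threatens $u$, the second outcome of Lemma 7.1 fails for the two ends of $I_g(\gamma)$. Hence a path indexed by $Y_g$ contains $v(u)$. The same is true of the item if its source is $v(u)$.

At most one optimal path contains $v(u)$, and the index sets are disjoint modulo $k$. Therefore at most one group threatens $u$. ∎

This completes the proofs of Theorems 4.1 and 1.2.

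## 8 Proof of Theorem 1.1

Decompose $G$ recursively by planar separators. The graph at depth $0$ is $G$. From each graph $H$ in the decomposition, remove a separator of size $O(\sqrt n)$, and place the remaining components at the next depth. A single vertex is its own separator. There are $O(\log n)$ depths, and the graphs at one depth are disjoint.

Run the algorithm of Theorem 1.2 on each $H$, with the demand pairs that it contains. Return the union of the solutions at the best depth.

Charge each optimal path to the graph $H$ that contains it and whose separator it meets. Let $a_H$ be the number of paths charged to $H$. Then $a_H=O(\sqrt n)$, and the optimum in $H$ is at least $a_H$. At some depth, $\sum_Ha_H=\Omega(\mathsf{OPT}/\log n)$. At that depth the number of routed pairs is
$$\sum_H\Omega\Big(\big(a_H/\log n\big)^{1/3-\epsilon}\Big)\ \ge\ \sum_H\Omega\Big(\frac{a_H}{n^{1/3+\epsilon/2}\log n}\Big)\ \ge\ \Omega\Big(\frac{\mathsf{OPT}}{n^{1/3+\epsilon/2}\log^2n}\Big).$$
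The approximation ratio is therefore $O(n^{1/3+\epsilon})$. ∎

## 9 Conclusion and Open Problems

We have shown that the square-root threshold for NDP in DAGs does not persist in planar DAGs. We do not know the best achievable ratio, and have no reason to believe that the exponent $1/3$ is optimal.

Two natural extensions are not covered by our proof. The first is to planar digraphs with cycles, where a path may cross a level curve many times. The second is to edge-disjoint paths in planar DAGs, where optimal paths may cross at vertices, so that (3) fails.

## References

[AGKS14] S. A. Amiri, A. Golshani, S. Kreutzer, S. Siebertz. Vertex disjoint paths in upward planar graphs. CSR 2014.

[CEP18] C. Chekuri, A. Ene, M. Pilipczuk. Constant congestion routing of symmetric demands in planar directed graphs. *SIAM J. Discrete Math.*, 2018.

[Chi23] R. Chitnis. A tight lower bound for edge-disjoint paths on planar DAGs. *SIAM J. Discrete Math.*, 2023.

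[CK15] J. Chuzhoy, D. H. K. Kim. On approximating node-disjoint paths in grids. APPROX 2015.

[CKL16] J. Chuzhoy, D. H. K. Kim, S. Li. Improved approximation for node-disjoint paths in planar graphs. STOC 2016.

[CKN18a] J. Chuzhoy, D. H. K. Kim, R. Nimavat. Almost polynomial hardness of node-disjoint paths in grids. STOC 2018.

[CKN18b] J. Chuzhoy, D. H. K. Kim, R. Nimavat. Improved approximation for node-disjoint paths in grids with sources on the boundary. ICALP 2018.

[CKS06] C. Chekuri, S. Khanna, F. B. Shepherd. An $O(\sqrt n)$ approximation and integrality gap for disjoint paths and unsplittable flow. *Theory of Computing*, 2006.

[CLN14] P. Chalermsook, B. Laekhanukit, D. Nanongkai. Pre-reduction graph products: hardnesses of properly learning DFAs and approximating EDP on DAGs. FOCS 2014.

[CMPP13] M. Cygan, D. Marx, M. Pilipczuk, M. Pilipczuk. The planar directed $k$-vertex-disjoint paths problem is fixed-parameter tractable. FOCS 2013.

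[CS11] É. Colin de Verdière, A. Schrijver. Shortest vertex-disjoint two-face paths in planar graphs. *ACM Trans. Algorithms*, 2011.

[CSA03] H. Carr, J. Snoeyink, U. Axen. Computing contour trees in all dimensions. *Comput. Geom.*, 2003.

[FHW80] S. Fortune, J. Hopcroft, J. Wyllie. The directed subgraph homeomorphism problem. *Theoret. Comput. Sci.*, 1980.

[Fre85] G. N. Frederickson. Data structures for on-line updating of minimum spanning trees, with applications. *SIAM J. Comput.*, 1985.

[GVY97] N. Garg, V. V. Vazirani, M. Yannakakis. Primal-dual approximation algorithms for integral flow and multicut in trees. *Algorithmica*, 1997.

[KNK93] S. Khuller, J. Naor, P. Klein. The lattice structure of flow in planar graphs. *SIAM J. Discrete Math.*, 1993.

[KS04] S. G. Kolliopoulos, C. Stein. Approximating disjoint-path problems using packing integer programs. *Math. Program.*, 2004.

[LT79] R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.*, 1979.

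[MP10] J. Matuschke, B. Peis. Lattices and maximum flow algorithms in planar graphs. WG 2010.

[RS86] N. Robertson, P. D. Seymour. Graph minors. VI. Disjoint paths across a disc. *J. Combin. Theory Ser. B*, 1986.

[Sch94] A. Schrijver. Finding $k$ disjoint paths in a directed planar graph. *SIAM J. Comput.*, 1994.

[Wło24] M. Włodarczyk. Constant approximating disjoint paths on acyclic digraphs is W[1]-hard. ISAAC 2024.

## A Proofs Omitted from Section 2

**Proof of Observation 2.1.** A half-integer level set contains no vertex. It meets each triangle in at most one segment, which joins two edges of the triangle. So it is a disjoint union of $O(n)$ simple closed curves. Each curve separates the sphere, so the regions and contours form a tree.

Next to a contour, $h$ is smaller on one side and larger on the other. Since $h$ increases along every edge, part 2 follows.

A region $u$ is a component of a band $\{j-\frac12<h<j+\frac12\}$, so it contains no vertex other than $j$. Let $\gamma$ be a contour on its boundary. If an edge incident to $j$ crosses $\gamma$, then this edge joins $\gamma$ to $j$ inside the band, and $j\in u$.

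Suppose no such edge exists. The two crossed edges of a triangle cover all three of its corners, so no triangle met by $\gamma$ has $j$ as a corner. The band meets each of these triangles in a quadrilateral, and the quadrilaterals close up into an annulus. This annulus is all of $u$. It has one incoming and one outgoing contour, and contains no vertex. ∎

## B Proofs Omitted from Section 3

**Proof of Lemma 3.1.** The traversals $P$ and $Q$ visit their common vertices in the same order, namely that of increasing height. Cut both at these vertices. Corresponding subpaths either coincide or are internally disjoint. In the second case they bound a disc, possibly together with segments of the boundary lines of the strip.

The interior of this disc avoids $P\cup Q$. Indeed, the earlier parts of the traversals lead back to the first line without crossing the boundary of the disc, and the later parts lead to the last line in the same way. So the disc lies to the left of one traversal and to the right of the other.

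Choose the left subpath from each pair to form $P\wedge Q$, and the right subpath to form $P\vee Q$. The left part of $P\wedge Q$ excludes all the discs and equals $L(P)\cap L(Q)$. The left part of $P\vee Q$ includes them all and equals $L(P)\cup L(Q)$. Both project to directed walks, which are paths because $G$ is acyclic. ∎

**Proof of Lemma 3.3.** Let $K_i$ be the union of all traversals that obey the constraints for $Q_i$. It has polynomial size and can be computed by reachability. Every traversal contained in $K_i$ obeys these constraints.

If a subgraph of $K_i$ contains a traversal, then it has a least one, which can be found efficiently. For each vertex and edge that lies on a traversal of the subgraph, choose one such traversal, and let $R$ be the meet of all the chosen ones. No traversal of the subgraph enters $L(R)$, so $R$ is the least.

Start with each $Q_i$ equal to the least traversal of $K_i$, and write $Q_0=Q_{4w}-1$. While $Q_{i-1}<Q_i$ fails for some $i\ge1$, replace $Q_i$ by the least traversal of $K_i$ that avoids $L(Q_i)\cup\overline{L(Q_{i-1})}$. Report failure if a required traversal does not exist.

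Suppose a sleeve $Q_1^*,\dots,Q_{4w}^*$ obeys the constraints. Then $Q_i\le Q_i^*$ holds initially. It is preserved by every replacement, because $Q_{i-1}\le Q^*_{i-1}<Q_i^*$ makes $Q_i^*$ a candidate. So the algorithm does not fail.

Each replacement permanently moves a vertex or an edge of $K_i$ into $L(Q_i)$. Hence the algorithm stops after polynomially many steps. If it has not failed, it ends with the required sleeve. ∎

## C Table of Parameters

| Parameter | Value | Role |
|---|---|---|
| $r$ | $\lceil1/\epsilon\rceil$ | number of distinct widths among $w_1,\dots,w_D$ |
| $q$ | $c_1^{\,r}$ | number of children in a plan |
| $\lambda$ | $c_1q^3$ | loss per level in Lemma 7.4 |
| $D$ | $rd$ | top level, at which $q^D$ pairs are routed |
| $w_\ell$ | $q^{d\lceil\ell/d\rceil}$ | width of a child's sleeve in a level-$\ell$ plan |
| $M_\ell$ | $\lambda(M_{\ell-1}+4w_\ell(\ell+1))$, with $M_0=1$ | number of optimal paths that suffice for level $\ell$ |
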